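\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NPH}{\textsf{NP}-hard}
\newcommand{\WOH}{\textsf{W}[1]-hard}
\newcommand{\one}{\mathbf{1}}

\title{Short Proofs for the Parameterized Complexity of Diverse SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Max Differ SAT} and \textsc{Exact Differ SAT} ask whether a formula on $n$ variables has two satisfying assignments at Hamming distance at least $d$ and exactly $d$, respectively. Misra, Mittal and Rai classified the classical and parameterized complexity of these problems on affine, $2$-CNF and hitting formulas. We give a simpler proof of their entire classification. The only hardness results we assume are those for \textsc{Positive 1-in-3 SAT} and \textsc{Multicolored Clique}.

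For affine formulas, one reduction gives both \textsf{NP}-hardness results, and it needs only three variables per equation and three occurrences per variable. One system of equations gives all three \textsf{W}[1]-hardness results. Averaging gives a kernel with fewer than $2d$ variables, in place of $\mathcal{O}(d^2)$.

For $2$-CNF formulas with at most two occurrences per variable, and for hitting formulas, a single identity in each case counts the pairs of solutions at every distance. For hitting formulas it also lets us construct a pair.
\end{abstract}

\section{Introduction}

We revisit the problem of finding two satisfying assignments of a Boolean formula that are far from each other. It belongs to the study of \emph{diverse solutions}~\cite{baste}, in which an algorithm offers several dissimilar answers so that a user can choose among them on grounds that the model leaves out. The problem is at least as hard as SAT, so the interesting inputs are those on which one solution is easy to find.

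\textbf{Diverse variant of SAT}. An instance consists of a formula $\phi$ on $n$ variables and an integer $d\geq 0$. It is a YES instance of \textsc{Exact Differ SAT} if some two solutions of $\phi$ are at Hamming distance exactly $d$, and of \textsc{Max Differ SAT} if some two are at distance at least $d$. The main result of Misra, Mittal and Rai~\cite{mmr} is a classification of both problems on affine, $2$-CNF and hitting formulas. They summarize it in two tables and prove it as eleven theorems. We prove all eleven, some in a stronger form.

\textbf{Related work}. Crescenzi and Rossi~\cite{cr} classified the approximability of the maximum distance between two solutions. Goswami and Srinivasan~\cite{gs} recently studied that distance for bounded-degree formulas.

The work closest to~\cite{mmr} is the independent paper of Gima et al.~\cite{gima}. It obtains the three parameterized entries for \textsc{Max Differ SAT}: fixed-parameter tractability in $d$ and hardness in $n-d$ for affine formulas, and hardness in $d$ for $2$-CNF formulas. Each of these proofs translates the question and then invokes an earlier theorem on the translated problem, from~\cite{akkt}, \cite{gks} and~\cite{kr} respectively. Similarly, the \textsf{W}[1]-hardness proofs for affine formulas in~\cite{mmr} rest on the hardness of \textsc{Exact Even Set}, \textsc{Odd Set} and \textsc{Exact Odd Set}, due to Downey et al.~\cite{dfvw}. We use none of these results.

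On affine formulas, both problems concern the weights in a binary linear code. For unrestricted codes, \textsf{NP}-hardness is due to Berlekamp, McEliece and van Tilborg~\cite{bmt} for exact weight, and to Ntafos and Hakimi~\cite{nh} for maximum weight. Arvind et al.~\cite{akkt} study the parameterized versions and simplify hardness proofs of~\cite{dfvw}. Kratsch, Marx and Wahlstr\"om~\cite{kmw} study kernels for the related \textsc{Max Ones} problem over finite constraint languages, including affine ones.

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l|l}
 & Classical complexity & Parameter $d$ & Parameter $n-d$\\ \hline
Affine & \NPH{} on $(3,3)$-affine (Thm.~\ref{thm:np}) & \WOH{} (Thm.~\ref{thm:d}) & \WOH{} (Thm.~\ref{thm:dual})\\
 & Polynomial on $2$-affine (Thm.~\ref{thm:2aff}) & & \\ \hline
$2$-CNF & Polynomial on $(2,2)$-CNF (Thm.~\ref{thm:22}) & \WOH{} (Thm.~\ref{thm:2cnf}) & \\ \hline
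Hitting & Polynomial (Thm.~\ref{thm:hit}) & &
\end{tabular}
\caption{Results proved here for \textsc{Exact Differ SAT}.}\label{tab:exact}
\bigskip
\begin{tabular}{l|l|l|l}
 & Classical complexity & Parameter $d$ & Parameter $n-d$\\ \hline
Affine & \NPH{} on $(3,3)$-affine (Thm.~\ref{thm:np}) & $\mathcal{O}^\star(2^d)$ time and & \WOH{} (Thm.~\ref{thm:dual})\\
 & Polynomial on $2$-affine (Thm.~\ref{thm:2aff}) & a kernel (Thm.~\ref{thm:fpt}) & \\ \hline
$2$-CNF & Polynomial on $(2,2)$-CNF (Thm.~\ref{thm:22}) & \WOH{} (Thm.~\ref{thm:2cnf}) & \\ \hline
Hitting & Polynomial (Thm.~\ref{thm:hit}) & &
\end{tabular}
\caption{Results proved here for \textsc{Max Differ SAT}.}\label{tab:max}
\end{table}

\textbf{Parameterized complexity}. A problem is \emph{fixed-parameter tractable} in a parameter $k$ if it can be solved in time $f(k)$ times a polynomial, for a computable $f$. \textsf{W}[1]-hardness is the usual evidence that this is impossible. A \emph{kernel} is a polynomial-time algorithm that either decides an instance or returns an equivalent one whose size is bounded in terms of $k$. See~\cite{book} for background.

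\textbf{Our findings}. Tables~\ref{tab:exact} and~\ref{tab:max} list the statements. There are four main simplifications. Theorem numbers of~\cite{mmr} refer to its full version.
\begin{itemize}
\item Theorems 1 and 2 of~\cite{mmr} use separate reductions. The first balances copies of variables against the size of a cut in a cubic graph. The second uses trees of parity checks and two levels of weights. Our Theorem~\ref{thm:np} replaces both by the observation that $x\oplus y\oplus z=0$ allows at most two ones. It also improves ``$(3,4)$-affine'' and ``$4$-affine'' to ``$(3,3)$-affine''.
\item Theorems 4 and 7 of~\cite{mmr} start from three hard parity problems. We derive them directly from \textsc{Multicolored Clique}, using one family of equations (Lemma~\ref{lem:clique}).
\item The kernel in Theorem 6 of~\cite{mmr} bounds the free variables and then the variables that depend on each of them. We compute one average, which lowers the numbers of variables and equations from quadratic to linear (Theorem~\ref{thm:fpt}).
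\item Theorems 8 and 9 of~\cite{mmr} analyze a graph on the literals in three and four cases, respectively. We replace all seven cases by the trace of a product of $4\times4$ matrices (Theorem~\ref{thm:22}).
\end{itemize}
The remaining arguments are shortened forms of those in~\cite{mmr}, and their ideas are due to that paper. They are the algorithm for $2$-affine formulas, the $\mathcal{O}^\star(2^d)$ algorithm, the reduction for $2$-CNF formulas and the inclusion--exclusion for hitting formulas (Theorems 3, 5, 10 and 11 there). Our form of the last one also outputs a pair of solutions, which answers a question at the end of~\cite{mmr}.

\section{Preliminaries}

We view assignments as vectors in $\mathbb{F}_2^n$ and call the satisfying ones \emph{solutions}. Addition is written $\oplus$, the all-ones vector is $\one$, and the \emph{weight} $|x|$ is the number of ones in $x$. Thus the distance between $\sigma$ and $\tau$ is $|\sigma\oplus\tau|$. As in~\cite{mmr}, the two solutions in a pair may coincide. The notation $\mathcal{O}^\star$ suppresses factors polynomial in the input size.

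An \emph{affine formula} is a linear system $Ax=b$ over $\mathbb{F}_2$. It is \emph{homogeneous} if $b=0$. It is \emph{$p$-affine} if no equation has more than $p$ variables, and \emph{$(p,q)$-affine} if, in addition, no variable occurs in more than $q$ equations. The terms \emph{$p$-CNF} and \emph{$(p,q)$-CNF} are defined likewise, with clauses in place of equations. A CNF formula is \emph{monotone} if it has no negations. It is \emph{hitting} if, of any two clauses, one contains a literal whose negation lies in the other.

The \emph{distance polynomial} of $\phi$ is
\[
P_\phi(z)=\sum_{\sigma,\tau\text{ solutions of }\phi} z^{|\sigma\oplus\tau|}\ \in\ \mathbb{Z}[z].
\]
Its coefficient of $z^d$ counts the ordered pairs of solutions at distance $d$. So computing $P_\phi$ solves both problems.

Our reductions start from two textbook problems.
\begin{itemize}
\item \textsc{Positive 1-in-3 SAT}. The input is a family of three-element sets, and the question is whether some set $X$ meets each of them in exactly one element. It is \NPH{} (\cite{schaefer}; see \cite[Problem LO4]{gj}).
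\item \textsc{Multicolored Clique}. The input is a graph $G$ with a partition of its vertices into independent sets $V_1,\dots,V_k$. The question is whether $G$ has a $k$-clique, which necessarily has one vertex in each $V_i$. It is \NPH{}, and \WOH{} in the parameter $k$ \cite[Chapter 13]{book}.
\end{itemize}

\section{Affine formulas}

We first pass from pairs of solutions to single vectors. This standard step is also taken by Gima et al.~\cite{gima}.

\begin{lemma}\label{lem:diff}
If $Ax=b$ is satisfiable, then the distances between its solutions are precisely the weights of the vectors in $\ker A$.
\end{lemma}
\begin{proof}
If $\sigma$ and $\tau$ are solutions, then $\sigma\oplus\tau\in\ker A$. If $\sigma$ is a solution and $c\in\ker A$, then $\sigma\oplus c$ is a solution at distance $|c|$ from $\sigma$.
\end{proof}

Gaussian elimination detects unsatisfiable formulas, which are NO instances. So throughout this section we take $\phi$ to be homogeneous, and we ask for \emph{one solution of weight exactly $d$, or at least $d$}.

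We begin with \textsf{NP}-hardness. The reduction makes $d$ an upper bound on the weight, so that the two problems coincide. Forcing exact choices by parity constraints and a tight weight bound is an idea that goes back to~\cite{bmt}.

\begin{theorem}\label{thm:np}
On $(3,3)$-affine formulas, both \textsc{Exact Differ SAT} and \textsc{Max Differ SAT} are \NPH.
\end{theorem}
\begin{proof}
Take an instance of \textsc{Positive 1-in-3 SAT} with $m$ triples. For each triple $S=\{u,v,w\}$, create three new variables and the equation
\[
x_{S,u}\oplus x_{S,v}\oplus x_{S,w}=0.
\]
For each element $u$, list the variables $x_{S,u}$ with $S\ni u$ in any order, and equate consecutive ones. Every variable lies in one triple equation and at most two equalities, so the formula is $(3,3)$-affine. Let $d=2m$.

\textbf{Forward direction}. Suppose that $X$ meets each triple exactly once. Set $x_{S,u}=0$ if $u\in X$, and $x_{S,u}=1$ otherwise. The equalities hold and each triple receives two ones. This is a solution of weight exactly $2m$.

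\textbf{Reverse direction}. In any solution, each triple receives zero or two ones. If the weight is at least $2m$, then each triple receives two ones and one zero. So the elements whose variables are $0$ form a set that meets each triple exactly once.
\end{proof}

With two variables per equation, the possible weights can be listed.

\begin{theorem}\label{thm:2aff}
On $2$-affine formulas, both problems can be solved in polynomial time.
\end{theorem}
\begin{proof}
Each nontrivial homogeneous equation reads $x=y$ or $x=0$. Form the graph on the variables whose edges are the equations $x=y$. A vector is a solution if and only if it is constant on every component and vanishes on the components that have an equation $x=0$. Let $n_1,\dots,n_t$ be the sizes of the other components. The weights of the solutions are the exponents occurring in $\prod_{i=1}^t(1+z^{n_i})$, and this product can be expanded in polynomial time.
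\end{proof}

The parameterized hardness results of this section all come from the next lemma. Encoding a clique by parity constraints on vertex and edge variables is well known: see the reduction to \textsc{Odd Set} in \cite[Chapter 13]{book}, and also~\cite{akkt}. In the version below, no equations are needed to force a choice from each class. An odd total weight already does this.

\begin{lemma}\label{lem:clique}
From an instance $(G,k)$ of \textsc{Multicolored Clique}, one can compute in polynomial time a homogeneous affine formula $\psi$ and an odd integer $K=\mathcal{O}(k^2)$ such that
\begin{enumerate}
\item[(i)] every solution of $\psi$ of odd weight has weight at least $K$, and
\item[(ii)] $G$ has a $k$-clique if and only if $\psi$ has a solution of weight exactly $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding a new class that consists of one vertex adjacent to all others, and increasing $k$ by one, preserves the answer. After doing so at most twice, we have $k\equiv1$ or $2\pmod 4$. Then $K:=k+\binom k2$ is odd.

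Let $E_{ij}=E_{ji}$ be the set of edges between $V_i$ and $V_j$. Take one variable for each vertex and each edge. The sets $V_i$ and $E_{ij}$ divide these variables into $K$ \emph{blocks}. The equations of $\psi$ are
\begin{equation}\label{eq:clique}
x_v=\bigoplus_{e\in E_{ij}:\ v\in e}x_e\qquad\text{for all } i\neq j\text{ and } v\in V_i .
\end{equation}
Let $x$ be a solution. Summing~\eqref{eq:clique} over $v\in V_i$ shows that the weights of $x$ on $V_i$ and on $E_{ij}$ have the same parity. Hence all $K$ blocks have weights of the same parity. If $|x|$ is odd, then every block has odd weight and so contains a one. This gives (i). We turn to (ii).

\textbf{Forward direction}. Set the variables of the vertices and edges of a $k$-clique to $1$, and all others to $0$. Both sides of~\eqref{eq:clique} are $1$ if $v$ is in the clique, and $0$ otherwise. The weight is $K$.

\textbf{Reverse direction}. Since $K$ is odd, a solution of weight $K$ has a one in every block, and hence exactly one. It thus selects vertices $v_i\in V_i$ and edges $e_{ij}\in E_{ij}$. By~\eqref{eq:clique}, the edge $e_{ij}$ contains both $v_i$ and $v_j$. So $v_1,\dots,v_k$ form a clique.
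\end{proof}

\begin{theorem}\label{thm:d}
On affine formulas, \textsc{Exact Differ SAT} parameterized by $d$ is \WOH.
\end{theorem}
\begin{proof}
Map $(G,k)$ to $(\psi,K)$ and apply Lemma~\ref{lem:clique}(ii).
\end{proof}

The maximization problem is tractable in the same parameter. The algorithm below is that of~\cite{mmr}. The kernel uses the averaging argument behind Plotkin's bound~\cite{plotkin}.

\begin{theorem}\label{thm:fpt}
On affine formulas, \textsc{Max Differ SAT} can be solved in time $\mathcal{O}^\star(2^d)$, and it has a kernel with fewer than $2d$ variables and fewer than $2d$ equations.
\end{theorem}
\begin{proof}
Solve $Ax=0$ by Gaussian elimination, and let $r$ be the number of free variables. Setting all of them to $1$ gives a solution of weight at least $r$. So the answer is YES if $r\geq d$. Otherwise, inspect all $2^r<2^d$ solutions.

For the kernel, substitute $0$ for each variable that is $0$ in all solutions. These variables can be read off a basis of $\ker A$, and removing them changes no weight. Each of the $s$ remaining variables is a nonzero linear function on the solution space, so it equals $1$ in exactly half of the solutions. The average weight is therefore $s/2$, and the answer is YES if $s\geq2d$. Otherwise, keep $d$ and a maximal linearly independent set of the resulting equations. This leaves $s<2d$ variables and at most $s$ equations.
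\end{proof}

For the parameter $n-d$, we complement the solutions in Lemma~\ref{lem:clique}. This requires the constant $1$. As in~\cite{mmr}, we imitate it by a variable with too many copies to be $0$.

\begin{theorem}\label{thm:dual}
On affine formulas, both problems parameterized by $n-d$ are \WOH.
\end{theorem}
\begin{proof}
Take $\psi$ and $K$ from Lemma~\ref{lem:clique}. Add the equation stating that all variables sum to $1$, and write the result as $Bx=b$. By the lemma, every solution of this system has weight at least $K$, and weight $K$ occurs if and only if $G$ has a $k$-clique.

Let $\phi$ be the following homogeneous formula, whose $n$ variables are the entries of a vector $w$ together with $y_0,\dots,y_K$:
\[
B(w\oplus y_0\one)=y_0\,b,\qquad y_0=y_1=\dots=y_K .
\]
Set $d=n-K$. The two problems then ask for a solution with exactly $K$ zeros, or at most $K$ zeros.

A solution with $y_0=0$ has more than $K$ zeros. The solutions with $y_0=1$ correspond bijectively, through $x=w\oplus\one$, to the solutions of $Bx=b$, and they have exactly $|x|$ zeros. Hence both problems have answer YES if and only if $G$ has a $k$-clique. The new parameter is $n-d=K=\mathcal{O}(k^2)$.
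\end{proof}

\section{2-CNF formulas}

A pair of assignments gives each variable one of four \emph{states}, namely the pair of its two values. In a $(2,2)$-CNF formula, the states interact along paths and cycles. So the standard transfer-matrix method \cite[Section 4.7]{stanley} applies, and the signs of the literals need no analysis.

\begin{theorem}\label{thm:22}
On $(2,2)$-CNF formulas, $P_\phi$ can be computed in polynomial time. Hence both problems can be solved in polynomial time.
\end{theorem}
\begin{proof}
If $\phi$ has an empty clause, then $P_\phi=0$. Otherwise, join two variables when they share a clause. This graph has maximum degree at most two, and $P_\phi$ is the product of the distance polynomials of its components. A component with one variable is handled directly. So assume that the graph is a path or cycle $x_1,\dots,x_\ell$ with $\ell\geq2$, and read indices modulo $\ell$. The variables of each clause then lie within some set $\{x_i,x_{i+1}\}$.

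Define a $4\times4$ matrix $M_i$, indexed by states $p=(a,b)$ and $q=(a',b')$ in $\{0,1\}^2$, as follows. Put $M_i(p,q)=z^{|a-b|}$ if both $(x_i,x_{i+1})=(a,a')$ and $(x_i,x_{i+1})=(b,b')$ satisfy all clauses whose variables lie within $\{x_i,x_{i+1}\}$. Put $M_i(p,q)=0$ otherwise. Then
\[
\operatorname{tr}(M_1\cdots M_\ell)=\sum_{p_1,\dots,p_\ell}\ \prod_{i=1}^{\ell}M_i(p_i,p_{i+1})=P_\phi(z).
\]
Indeed, sequences of states correspond to pairs $(\sigma,\tau)$ through $p_i=(\sigma(x_i),\tau(x_i))$. The product is $z^{|\sigma\oplus\tau|}$ if both assignments are solutions, and $0$ otherwise. All polynomials that arise in multiplying the matrices have degree at most $n$ and coefficients at most $4^n$, so the computation takes polynomial time.
\end{proof}

Without a bound on occurrences, both problems are hard. The construction is that of~\cite{mmr}, described here in terms of cliques.

\begin{theorem}\label{thm:2cnf}
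On monotone $2$-CNF formulas, both problems are \NPH, and they are \WOH{} when parameterized by $d$.
\end{theorem}
\begin{proof}
Given an instance $(G,k)$ of \textsc{Multicolored Clique}, let $H$ consist of two disjoint copies of $G$. Take a variable $x_v$ for each vertex of $H$, and a clause $x_u\vee x_v$ for each two distinct nonadjacent vertices. An assignment is a solution if and only if its zeros form a (possibly empty) clique of $H$. Let $d=2k$.

\textbf{Forward direction}. The two copies of a $k$-clique of $G$ give solutions at distance exactly $2k$.

\textbf{Reverse direction}. If two solutions are at distance at least $2k$, then one of them has at least $k$ zeros. These zeros form a clique, which lies within one copy of $G$.
\end{proof}

\section{Hitting formulas}

No assignment falsifies two clauses of a hitting formula. Iwama~\cite{iwama} used this to count solutions, and~\cite{mmr} used it to count pairs at a given distance. If all distances are counted at once, then every term factors over the variables.

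\begin{theorem}\label{thm:hit}
On hitting formulas, $P_\phi$ can be computed in polynomial time. Hence both problems can be solved in polynomial time. For a YES instance, a suitable pair of solutions can also be found in polynomial time.
\end{theorem}
\begin{proof}
Let the clauses be $C_1,\dots,C_m$. For each variable $x$, let $F_{i,x}\subseteq\{0,1\}$ be the set of values of $x$ that make no literal of $C_i$ true. The assignments that falsify $C_i$ form the product set $F_i=\prod_xF_{i,x}$, and $F_1,\dots,F_m$ are pairwise disjoint. Also let $F_{0,x}=\{0,1\}$, so that $F_0$ is the set of all assignments.

Put $\varepsilon_0=1$ and $\varepsilon_1=\dots=\varepsilon_m=-1$. By disjointness, $\sum_{i:\,\sigma\in F_i}\varepsilon_i$ is $1$ if $\sigma$ is a solution, and $0$ otherwise. Applying this to both $\sigma$ and $\tau$ gives
\[
P_\phi(z)=\sum_{i,j=0}^m\varepsilon_i\varepsilon_j\sum_{\sigma\in F_i,\ \tau\in F_j}z^{|\sigma\oplus\tau|}
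=\sum_{i,j=0}^m\varepsilon_i\varepsilon_j\prod_x\Bigg(\sum_{a\in F_{i,x},\ b\in F_{j,x}}z^{|a-b|}\Bigg).
\]
The right side consists of $(m+1)^2$ products of $n$ factors, each of degree at most one and with coefficients at most two. It can be expanded in polynomial time.

The same identity counts the pairs in which some variables have prescribed states $(\sigma(x),\tau(x))$: in the factor of each such variable, discard the terms $(a,b)$ other than the prescribed one. Suppose that the coefficient of $z^t$ is positive, where $t=d$ or $t\geq d$ as the problem requires. Prescribe the states one variable at a time, always choosing one of the four that keeps this coefficient positive. After at most $4n$ evaluations, we have a pair of solutions at distance $t$.
\end{proof}

\section{Concluding remarks}

We have proved the classification of~\cite{mmr} from two textbook hardness results, Gaussian elimination and elementary counting. The bound of three variables per equation in Theorem~\ref{thm:np} is best possible unless $\mathsf{P}=\mathsf{NP}$, by Theorem~\ref{thm:2aff}. We did not treat $2$-CNF formulas with parameter $n-d$, which is not part of that classification. For \textsc{Max Differ SAT}, this case is fixed-parameter tractable by~\cite{gima}.

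\end{document}
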